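\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title{A minimal classifying space for the pure Hilden group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PB}[1]{\mathbf{P}_{#1}}
\newcommand{\Hil}[1]{\mathbf{H}_{#1}}
\newcommand{\PH}[1]{\mathbf{P\!H}_{#1}}
\newcommand{\SPH}[1]{\mathbf{S\!P\!H}_{#1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\comm}{\rightleftharpoons}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
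\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
The pure Hilden group consists of the pure braids on $2n$ strings which preserve a trivial tangle of $n$ arcs. Tawn found a finite presentation for it. We show that, after some redundant relations are deleted, this presentation is the $2$-skeleton of a classifying space with the least possible number of cells in every dimension. The cells are counted by $(1+q)^n\prod_{j=n+1}^{2n-1}(1+jq)$. The integral cohomology ring is that of the pure braid group modulo one linear relation for each pair of arcs. We also find a minimal classifying space and the cohomology ring for the pure Hilden group of the sphere, and the rational Betti numbers of the full Hilden group.
\end{abstract}

\section{Introduction}

Join $2n$ points of the plane in consecutive pairs by $n$ semicircles in upper half space. The braids on $2n$ strings which preserve this tangle up to isotopy form the Hilden group $\Hil{2n}$. Its intersection with the pure braid group $\PB{2n}$ is the pure Hilden group $\PH{2n}$. These groups arise in the study of plat closures of braids, see Birman~\cite{Birman}.

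Hilden~\cite{Hilden} found generators for the spherical version of $\Hil{2n}$. Finite presentations of $\Hil{2n}$ are due to Tawn~\cite{Tawn1} and Brendle--Hatcher~\cite{BH}, and Tawn~\cite{Tawn2} went on to present $\PH{2n}$. From this Omori--Yoshida~\cite{OY} derived a presentation for the spherical pure Hilden group. These results leave open how many relations are needed, and they do not describe the relations among the relations. As far as we know, the higher homology of $\PH{2n}$ has not been computed for general $n$.

In this paper we answer these questions in all dimensions. We write $g \comm h$ for the relation $gh=hg$.

\begin{theorem}\label{main}
Let $n\geq 1$ and define $N_k$ by
\[
  \sum_k N_k\,q^k=(1+q)^n\prod_{j=n+1}^{2n-1}(1+jq).
\]
Then $H_k(\PH{2n};\Z)\cong\Z^{N_k}$ for all $k$, and $\PH{2n}$ has a classifying space with exactly $N_k$ cells of dimension $k$. Its $2$-skeleton is the complex of the presentation $\langle S\mid R\rangle$, where
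\[
  S=\{p_{ij},\ x_{ij},\ y_{ij},\ t_k \mid 1\le i<j\le n,\ 1\le k\le n\}
\]
and $R$ consists of the following relations. For $i<j$ and all $k$,
\begin{equation}\label{T}\tag{T}
\begin{gathered}
  t_i\comm t_j,\qquad p_{ij}\comm t_k,\qquad
  x_{ij}\comm p_{ij}t_i,\qquad y_{ij}\comm p_{ij}t_j,\\
  x_{ij}\comm t_k\quad (k\ne i),\qquad y_{ij}\comm t_k\quad (k\neq j).
\end{gathered}
\end{equation}
For $i<j<k$ and $(\alpha,\beta,\gamma)\in\{(p,p,p),(x,x,p),(y,p,x),(p,y,y)\}$,
\begin{equation}\label{H1}\tag{H1}
  \alpha_{ij}\beta_{ik}\gamma_{jk}=\beta_{ik}\gamma_{jk}\alpha_{ij}
  =\gamma_{jk}\alpha_{ij}\beta_{ik}.
\end{equation}
For $i<j<k$ and $\alpha\in\{x,y\}$,
\begin{equation}\label{H2}\tag{H2}
\begin{aligned}
  \alpha_{ij}&\comm p_{ik}p_{jk}, &\quad \alpha_{ik}&\comm p_{jk}p_{ij}, &\quad \alpha_{jk}&\comm p_{ij}p_{ik},\\
  \alpha_{ij}&\comm y_{ik}y_{jk}, & \alpha_{ik}&\comm x_{jk}y_{ij}, & \alpha_{jk}&\comm x_{ij}x_{ik}.
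\end{aligned}
\end{equation}
For $i<j<k<l$ and $\alpha,\beta\in\{p,x,y\}$,
\begin{equation}\label{Sq}\tag{Sq}
  \alpha_{ij}\comm\beta_{kl},\qquad \alpha_{il}\comm\beta_{jk},\qquad
  \alpha_{ik}\comm p_{jk}\beta_{jl}p_{jk}^{-1}.
\end{equation}
\end{theorem}

Every classifying space therefore has at least $N_k$ cells of dimension $k$, and one space attains all of these bounds. In particular, over all presentations of $\PH{2n}$, the least numbers of generators and of relations are
\[
  N_1=\frac{n(3n-1)}{2}\qquad\text{and}\qquad N_2=\frac{n(n-1)(27n^2-19n+14)}{24}.
\]
The set $R$ is part of the list in \cite[Theorem~1]{Tawn2}. It retains $20$ of the $24$ relations (C2) for each triple of indices and $9$ of the $36$ relations (C3) for each quadruple. It is not hard to see that the others are redundant. What is new is that no further saving is possible, whatever the generators, and that the presentation can be continued without waste through all higher dimensions.

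We also find the ring structure. Call the ends of the $i$th arc $a_i$ and $b_i$. For distinct ends $f,g$ let $\omega(f,g)=\omega(g,f)\in H^1(\PB{2n};\Z)$ be their winding number. Arnold~\cite{Arnold} showed that $H^*(\PB{2n};\Z)$ is the exterior algebra on these classes modulo the relations
\begin{equation}\label{arnold}
  \omega(f,g)\,\omega(g,h)+\omega(g,h)\,\omega(h,f)+\omega(h,f)\,\omega(f,g)=0 .
\end{equation}

\begin{theorem}\label{ring}
The restriction $H^*(\PB{2n};\Z)\to H^*(\PH{2n};\Z)$ is onto, and its kernel is the ideal generated by the classes
\[
  c_{ij}=\omega(a_i,a_j)+\omega(b_i,b_j)-\omega(a_i,b_j)-\omega(b_i,a_j),\qquad i<j.
\]
\end{theorem}

The class $c_{ij}$ is the winding number of a cross ratio, so it comes from the moduli space $\cM_{0,2n}$ of $2n$ ordered points on the sphere. The spherical pure Hilden group $\SPH{2n}$ is the image of $\PH{2n}$ in $\pi_1\cM_{0,2n}$, the pure mapping class group of the punctured sphere.

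\begin{theorem}\label{sphere}
For $n\geq2$ we have $H^*(\SPH{2n};\Z)\cong H^*(\cM_{0,2n};\Z)/(c_{ij})$. This is free abelian with Poincar\'e polynomial
\[
  (1+q)^{n-1}\prod_{j=n+1}^{2n-2}(1+jq),
\]
and $\SPH{2n}$ has a classifying space whose cells are counted by the same polynomial.
\end{theorem}

Theorem~\ref{main} is analogous to the minimality of hyperplane complements proved by Dimca--Papadima~\cite{DP} and Randell~\cite{Randell}. The nearest relative of Theorem~\ref{ring} is the cohomology ring of the group of pure motions of an unlink, conjectured by Brownstein--Lee~\cite{BL} and established by Jensen--McCammond--Meier~\cite{JMM}.

Our proof does not use \cite{Tawn2}, which works with a complex of disc systems. We start from the spaces of wickets of Brendle--Hatcher. They cut the space of parallel wickets into convex pieces in the manner of Fox--Neuwirth~\cite{FN}. We merge these pieces into far fewer strata which are still contractible, and then find as many independent homology classes as there are strata.

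Section~\ref{method} collects the general tools and Section~\ref{complex} constructs the complex for parallel wickets. We read off its relations in Section~\ref{relations} and allow the wickets to turn in Section~\ref{twists}. Section~\ref{cohomology} completes the proofs of Theorems~\ref{main} and~\ref{ring}. The sphere is treated in Section~\ref{spheresec}, and the rational cohomology of $\Hil{2n}$ in Section~\ref{action}.

\section{The method}\label{method}

The \emph{cell polynomial} of a finite CW complex is the sum of $q^{\dim e}$ over its cells $e$. If a submanifold $Z$ of a manifold $M$ is closed as a subset and has normal sphere bundle $S(Z)$, then a tubular neighbourhood exhibits $M$ as the homotopy pushout of
\begin{equation}\label{pushout}
  M\setminus Z\longleftarrow S(Z)\longrightarrow Z .
\end{equation}
We use two standard consequences.

\begin{lemma}\label{cells}
Let $M$ be partitioned into contractible submanifolds $Z_0,\dots,Z_r$ of non-decreasing codimension, with each $Z_0\cup\dots\cup Z_i$ open. Then $M$ is homotopy equivalent to a CW complex with one $k$-cell for each $Z_i$ of codimension $k$. The $k$-skeleton corresponds to the union $M^k$ of the $Z_i$ of codimension at most $k$, and the cell of $Z_i$ is attached along the boundary of a small disc normal to $Z_i$.
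\end{lemma}

\begin{proof}
The submanifold $Z_i$ is closed in $Z_0\cup\dots\cup Z_i$. As it is contractible, $S(Z_i)\to Z_i$ is equivalent to the map from one normal sphere to a point. Apply \eqref{pushout} and cellular approximation inductively.
\end{proof}

\begin{lemma}\label{compare}
Let $M'$ and $Z$ be transverse submanifolds of $M$, both closed as subsets. If $M'\cap Z\to Z$ and $M'\setminus Z\to M\setminus Z$ are homotopy equivalences then so is $M'\to M$.
\end{lemma}

\begin{proof}
The normal sphere bundle of $M'\cap Z$ in $M'$ is the restriction of $S(Z)$. With compatible tubular neighbourhoods, the inclusion is therefore an equivalence on all three terms of \eqref{pushout}.
\end{proof}

\begin{lemma}\label{torus}
Let $G=G'\rtimes\langle t\rangle$ with $t$ of infinite order, and let $K'$ be a finite classifying space for $G'$ with one vertex. For each edge $g$ choose a word $f(g)$ in the edges representing $tgt^{-1}$. Then $G$ has a classifying space whose cell polynomial is $1+q$ times that of $K'$. Its $2$-skeleton is obtained from that of $K'$ by adding the generator $t$ and the relations $tgt^{-1}=f(g)$.
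\end{lemma}

\begin{proof}
Since $K'$ is aspherical, $f$ extends to a cellular self map of $K'$. Take its mapping torus.
\end{proof}

Finally, the homotopy type of a presentation complex is unchanged by a change of basis of the free group. It is also unchanged if a relator $r$ is replaced by a word which is conjugate to $r^{\pm1}$ modulo the \emph{other} relators, since up to orientation this changes an attaching map by a homotopy. We call these operations \emph{moves}. The following are examples.
\begin{itemize}
\item[(M1)] If the other relations imply $g\comm h$, replace $g\comm k$ by $g\comm hk^{\pm1}$ or by $g\comm k^{\pm1}h$.
\item[(M2)] Replace two of the relations $g\comm hk$, $h\comm kg$, $k\comm gh$ by any other two.
\end{itemize}
After applying moves to the $2$-skeleton of a complex we can reattach the higher cells through the homotopy equivalence. This preserves the homotopy type and the cell polynomial.

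\section{The complex}\label{complex}

A \emph{wicket} is a semicircle in $\CC\times[0,\infty)$ meeting $\CC$ orthogonally in its two \emph{feet}. Let $\cW_n\subset\Conf_{2n}(\CC)$ be the open set of $(a_1,b_1,\dots,a_n,b_n)$ for which the $n$ wickets with feet $a_i,b_i$ are disjoint. Wickets are hyperbolic geodesics. Sending $a_i$ to $0$ and $b_i$ to $\infty$ shows that wickets $i$ and $j$ meet exactly when
\begin{equation}\label{cross}
  \frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)}\in(-\infty,0).
\end{equation}

\begin{theorem}[Brendle--Hatcher {\cite[Theorems 2 and 3, Section 5]{BH}}]\label{BHthm}
The space $\cW_n$ is connected and aspherical, and its inclusion in $\Conf_{2n}(\CC)$ identifies $\pi_1\cW_n$ with $\PH{2n}$.
\end{theorem}

They state this for the space of unlabelled wickets, of which $\cW_n$ is a finite cover.

Let $\widetilde\cW_n$ be the $\Z^n$-cover of $\cW_n$ on which each $\arg(b_i-a_i)$ is lifted to a real number $\phi_i$. Let $\cU_n$ be the subspace where every $\phi_i=0$. We also regard it as the subspace of $\cW_n$ where every $b_i-a_i$ is positive. For the sphere we need the variants $\cW_n^\bullet$, $\widetilde\cW_n^\bullet$ and $\cU_n^\bullet$, in which a configuration also contains a \emph{pole}: a vertical half line, standing at a variable point of $\CC$ and missing the wickets.

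For the spaces without a pole the next result is essentially in \cite[Section 2]{BH}. Our proof covers both cases. It uses the shrinking of Freedman--Skora~\cite{FS}, as does theirs.

\begin{proposition}\label{untwist}
The inclusions $\cU_n\to\widetilde\cW_n$ and $\cU_n^\bullet\to\widetilde\cW_n^\bullet$ are homotopy equivalences.
\end{proposition}

\begin{proof}
Write $M'\subset M$ for either pair. We use induction on $n$, the case $n=0$ being trivial. The centres $o_i$, angles $\phi_i$ and radii $r_i$, with the foot of the pole if there is one, are coordinates on $M$. The $i$th wicket is
\[
  \{(\zeta,h)\mid \zeta\in o_i+e^{\sqrt{-1}\,\phi_i}\R,\quad h\ge0,\quad h^2=r_i^2-|\zeta-o_i|^2\}.
\]
For $0\le\rho\le\min r_i$, subtracting $\rho^2$ from every $r_i^2$ preserves disjointness. Indeed, an intersection at $(\zeta,h)$ afterwards gives one at $(\zeta,\sqrt{h^2+\rho^2})$ before.

For non-empty $I\subseteq\{1,\dots,n\}$ let $X_I\subset M$ be the submanifold on which $I$ is exactly the set of wickets of least radius. Let $Y_I$ be the space of disjoint configurations in which the wickets in $I$ have radius zero, so that each is a point with an angle, and the others have positive radius. Taking $\rho=\min r_i$ identifies $X_I$ with an open subset of $Y_I\times(0,\infty)$. Its fibre over each point of $Y_I$ is non-empty because disjointness is an open condition, and it is an interval by the previous paragraph. A partition of unity gives a section, so $X_I\to Y_I$ is a homotopy equivalence. The same holds on the subspaces where all $\phi_i=0$.

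Forgetting the points in $I$ makes $Y_I$ a fibre bundle over the space $M$ for $n-|I|$ wickets. The fibre is $\Conf_I(\CC\setminus\{\text{feet}\})\times\R^I$. The subspace where all $\phi_i=0$ is a bundle over the corresponding $M'$ with fibre $\Conf_I(\CC\setminus\{\text{feet}\})\times\{0\}$. By induction, $M'\cap X_I\to X_I$ is a homotopy equivalence.

The union $M_k$ of the $X_I$ with $|I|\le k$ is open, and the $X_I$ with $|I|=k$ are disjoint and closed in $M_k$. They are transverse to $M'$, since they are defined by the radii and $M'$ by the angles. Lemma~\ref{compare} now shows that $M'\cap M_k\to M_k$ is a homotopy equivalence for $k=1,\dots,n$ in turn.
\end{proof}

So $\cU_n$ is a classifying space for the kernel of
\[
  \theta=(\theta_1,\dots,\theta_n)\colon\PH{2n}\to\Z^n,\qquad \theta_i=\omega(a_i,b_i).
\]

The \emph{level} of a wicket in $\cU_n$ is the imaginary part of its feet. Wickets at different levels never meet. Those at one level are nested or side by side, so they form a \emph{plane forest}: a sequence, from left to right, of labelled plane rooted trees. We write $i(F)$ for the tree in which wicket $i$ stands over the forest $F$. A pole counts as a tree with one vertex, labelled $0$. It is never part of a larger tree.

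A \emph{facet} is the set of configurations with a given sequence of forests, listed by increasing level. Facets are convex, and they are the pieces used in \cite[Section 3]{BH}. We merge them as follows.

\begin{definition}
A \emph{block} is a non-empty plane forest whose least label, its \emph{leader}, lies in its last tree. Every plane forest is uniquely a concatenation of blocks with increasing leaders: cut after the tree containing the least label, and repeat with what remains. The blocks of a configuration are the blocks of all of its levels. A \emph{stratum} is the set of configurations having a given unordered set of blocks.
\end{definition}

\begin{proposition}\label{strata}
The strata of $\cU_n$, and those of $\cU_n^\bullet$, can be ordered so as to satisfy the hypotheses of Lemma~\ref{cells}. The codimension of a stratum is the number of labels minus the number of blocks.
\end{proposition}

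\begin{proof}
Let the stratum $Z$ have blocks $B_1,\dots,B_m$, in order of increasing leader. A point of $Z$ consists of a level for each $B_s$ and a realisation of $B_s$ at that level, subject to one condition: if $s<s'$ and the two blocks share a level then $B_s$ lies entirely to the left of $B_{s'}$. So $Z$ is open in a linear subspace of the stated codimension.

Translating each $B_s$ to the right by $s\tau$, for $\tau\ge0$, preserves the condition. Let $\tau$ run from $0$ to one more than the diameter of the set of feet. This deforms $Z$ into the subset where the blocks lie in order from left to right regardless of level. That subset is convex, so $Z$ is contractible.

For a configuration $v$ let $\ell_v(i)$ be the leader of the block containing $i$. This is the least label occurring, at the level of $i$, in the tree of $i$ or a later tree. Let $v'$ be close to $v$. Wickets sharing a level in $v'$ share one in $v$, with their feet in the same order. Hence
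\[
  \ell_v(i)\le\ell_{v'}(i)\le i\qquad\text{for all } i .
\]
Leaders are the fixed points of $\ell$, so $v'$ has at least as many blocks as $v$. If $\ell_v=\ell_{v'}$ then the blocks have the same labels and the same order of feet, so $v$ and $v'$ lie in one stratum. Order the strata by increasing codimension, and then by decreasing $\sum_i\ell(i)$. Each point then has a neighbourhood meeting only its own stratum and earlier ones.
\end{proof}

\begin{proposition}\label{count}
For $n\ge1$ the spaces $\cU_n$ and $\cU_n^\bullet$ are homotopy equivalent to complexes $K_n$ and $K_n^\bullet$ with respective cell polynomials
\[
  \prod_{j=n+1}^{2n-1}(1+jq)\qquad\text{and}\qquad(1+q)\prod_{j=n+2}^{2n}(1+jq).
\]
\end{proposition}

\begin{proof}
The exponential generating function of labelled plane forests is the Catalan series $C(\xi)$, defined by $C=1+\xi C^2$. A plane forest is the same thing as a set of blocks, so blocks have generating function $\log C$. Sets of blocks, with weight $s$ for each block, therefore have generating function $C^s$. By Lagrange inversion,
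\begin{equation}\label{lagrange}
  n!\,[\xi^n]\,C^s=n!\,\frac{s}{2n+s}\binom{2n+s}{n}=s\prod_{j=n+1}^{2n-1}(s+j).
\end{equation}
Put $s=1/q$ and multiply by $q^n$. If there is a pole, its block is an arbitrary plane forest, possibly empty, followed by the pole. Weighting only the other blocks replaces $C^s$ by $C^{s+1}$, which gives the second formula.
\end{proof}

\section{The relations}\label{relations}

We now compute the $2$-skeleton of $K_n$. Let $Z_0$ be the open stratum of $\cU_n$, let $\cU_n^1$ be the union of the strata of codimension at most one, and let $\Pi$ be the free group $\pi_1\cU_n^1$. As $Z_0$ is contractible, any path in $\cU_n^1$ with ends in $Z_0$ defines an element of $\Pi$. Paths are composed from left to right.

A facet of codimension one is a \emph{wall}. On it exactly two wickets $i<j$ share a level. We give the wall a \emph{type} according to their forest:
\[
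  \begin{array}{c|cccc}
   \text{forest} & i\,j & j\,i & i(j) & j(i)\\ \hline
   \text{type} & 1 & p & x & z
  \end{array}
\]
Crossing the wall so that the level of $i$ overtakes that of $j$ gives an element of $\Pi$. Walls of type $1$ lie in $Z_0$ and give the identity.

A small circle about a facet of codimension two crosses four walls if two pairs of wickets share levels, and six if three wickets share a level. We call these circles squares and hexagons. If the facet lies in $\cU_n^1$ then its circle is trivial in $\Pi$.

The squares in which one pair has type $1$ show that the element given by a wall is unchanged when two other wickets at adjacent levels are exchanged. So it depends only on $i$, $j$, the type $\alpha$ and the set $J$ of wickets at greater level. Call it $\alpha_{ij}^J$, and put $\alpha_{ij}=\alpha_{ij}^\emptyset$. The $p_{ij},x_{ij},z_{ij}$ give one crossing of each stratum of codimension one, so they are a basis of $\Pi$.

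Consider a forest on $i<j<k$ in which the pairs $ij$, $ik$, $jk$ have types $(\alpha,\beta,\gamma)$, and let $J$ be the set of wickets at greater level. The hexagon compares the two ways of reversing the order of the three levels, and it reads
\begin{equation}\label{hexJ}
  \alpha_{ij}^{J\cup\{k\}}\,\beta_{ik}^{J}\,\gamma_{jk}^{J\cup\{i\}}
  =\gamma_{jk}^{J}\,\beta_{ik}^{J\cup\{j\}}\,\alpha_{ij}^{J}.
\end{equation}
Let $F_{ij}$ denote any forest on $\{i,j\}$. The forests $F_{ij}\,k$, $i\,F_{jk}$ and $F_{ik}\,j$ are not blocks, so for them \eqref{hexJ} holds in $\Pi$. Their types are $(\alpha,1,1)$, $(1,1,\gamma)$ and $(1,\beta,p)$. The first two show that $\alpha_{ij}^J$ depends only on the elements of $J$ lying between $i$ and $j$. The third then gives
\[
  \beta_{ik}^{\{j\}}=p_{jk}^{-1}\,\beta_{ik}\,p_{jk}.
\]

Each stratum of codimension two contributes one relation, which we may read at any facet of codimension two inside it. We put the blocks with one vertex at the lowest levels.

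Suppose there are two blocks of size two, with labels $i<j<k<l$. Put the block containing $l$ at the greatest level. The three ways of pairing the labels give
\begin{equation}\label{square}
  \alpha_{ij}\comm\beta_{kl},\qquad \alpha_{il}\comm\beta_{jk},\qquad
  p_{jk}^{-1}\alpha_{ik}p_{jk}\comm\beta_{jl}
\end{equation}
for $\alpha,\beta\in\{p,x,z\}$. A block of size three gives
\begin{equation}\label{hex}
  \alpha_{ij}\,\beta_{ik}\,\gamma_{jk}=\gamma_{jk}\,p_{jk}^{-1}\beta_{ik}p_{jk}\,\alpha_{ij}.
\end{equation}
The twenty such blocks are listed in Table~\ref{blocks}. So \eqref{square} and \eqref{hex} are the $2$-cells of $K_n$.

\begin{table}[ht]
\[
\begin{array}{c|c|c|l}
 \text{family} & \text{block} & \text{types} & \\ \hline
 \text{I} & j\,F_{ik} & (p,\beta,1) & \beta\in\{p,x,z\}\\
          & k\,F_{ij} & (\alpha,p,p) & \alpha\in\{p,x,z\}\\
          & F_{jk}\,i & (p,p,\gamma) & \gamma\in\{x,z\}\\ \hline
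 \text{II} & i(F_{jk}) & (x,x,\gamma) & \gamma\in\{1,p,x,z\}\\
 \text{III} & j(F_{ik}) & (z,\beta,x) & \beta\in\{1,p,x,z\}\\
 \text{IV} & k(F_{ij}) & (\alpha,z,z) & \alpha\in\{1,p,x,z\}
\end{array}
\]
\caption{The blocks on $i<j<k$}\label{blocks}
\end{table}

\begin{proposition}\label{skeleton}
Put $y_{ij}=z_{ij}^{-1}p_{ij}$. Then moves take the relations \eqref{square} and \eqref{hex} to \eqref{Sq}, \eqref{H1} and \eqref{H2}.
\end{proposition}

\begin{proof}
By (M1) we may replace $g\comm z_{ij}$ by $g\comm y_{ij}$ whenever the other relations imply $g\comm p_{ij}$. We do this without further comment. It turns \eqref{square} into \eqref{Sq}. For \eqref{hex} we take the four families in turn, writing $1,2,3$ for $i,j,k$.

\emph{Family I.} The first two rows become
\[
  \beta_{13}\comm p_{23}p_{12},\qquad \alpha_{12}\comm p_{13}p_{23}\qquad(\alpha,\beta\in\{p,x,y\}).
\]
In particular, for every word $g$ in $p_{13},x_{13},y_{13}$,
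\begin{equation}\label{swap}
  p_{23}^{-1}\,g\,p_{23}=p_{12}\,g\,p_{12}^{-1}.
\end{equation}
They also imply $p_{23}\comm p_{12}p_{13}$. By \eqref{swap} the third row becomes $\gamma_{23}\comm p_{12}p_{13}$ for $\gamma\in\{x,y\}$.

\emph{Family II.} The relation with $\gamma=1$ is $x_{12}x_{13}=p_{23}^{-1}x_{13}p_{23}x_{12}$. Substituting it into the other three, we obtain
\[
  x_{13}\comm p_{23}x_{12},\qquad \gamma_{23}\comm x_{12}x_{13}\quad(\gamma\in\{p,x,y\}).
\]

\emph{Family III.} The relation with $\beta=1$ is $x_{23}\comm z_{12}$. By \eqref{swap} the others are $z_{12}\beta_{13}x_{23}=x_{23}p_{12}\beta_{13}y_{12}^{-1}$. Using the first, these read
\[
  \beta_{13}x_{23}y_{12}=z_{12}^{-1}x_{23}p_{12}\beta_{13}=x_{23}y_{12}\beta_{13}.
\]
Now apply (M1) to the first relation, using $x_{23}\comm p_{12}p_{13}$. We obtain
\[
  x_{23}\comm y_{12}p_{13},\qquad \beta_{13}\comm x_{23}y_{12}\quad(\beta\in\{p,x,y\}).
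\]

\emph{Family IV.} The relation with $\alpha=1$ is $z_{13}z_{23}=z_{23}p_{23}^{-1}z_{13}p_{23}$, and it turns the other three into $\alpha_{12}\comm z_{13}z_{23}$. It says that $y_{23}$ commutes with $p_{23}^{-1}z_{13}p_{23}$, which equals $(p_{12}p_{13})(p_{12}y_{13})^{-1}$ by \eqref{swap}. So (M1) replaces it by $y_{23}\comm p_{12}y_{13}$. This relation and \eqref{swap} give
\begin{align*}
  z_{13}z_{23}=p_{13}\,y_{13}^{-1}p_{23}\,y_{23}^{-1}
  &=p_{13}p_{23}\,p_{12}\,(p_{12}y_{13})^{-1}y_{23}^{-1}\\
  &=(p_{13}p_{23})\;p_{12}\,(y_{13}y_{23})^{-1}p_{12}^{-1}.
\end{align*}
By (M1) and Family I we may drop the factor $p_{13}p_{23}$ from $\alpha_{12}\comm z_{13}z_{23}$. The relation with $\alpha=p$ is then $p_{12}\comm y_{13}y_{23}$, and this removes the conjugation from the other two. We obtain
\[
  y_{23}\comm p_{12}y_{13},\qquad \alpha_{12}\comm y_{13}y_{23}\quad(\alpha\in\{p,x,y\}).
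\]

We now have the twelve relations \eqref{H2} and, for each of the four triples in \eqref{H1}, two of the three relations in (M2). Applying (M2) finishes the proof.
\end{proof}

\section{Action of the twists}\label{twists}

Call a wicket \emph{isolated} if the closed half ball having its feet as the ends of a diameter meets no other wicket. On the convex subset of $Z_0$ where the real parts of $a_1,b_1,\dots,a_n,b_n$ increase, these half balls are disjoint. We take our basepoint anywhere in this subset. Let $t_k\in\PH{2n}$ turn wicket $k$ once anticlockwise about its vertical axis. The $t_k$ commute, and $\theta$ takes them to the standard basis of $\Z^n$. Hence
\[
  \PH{2n}=\pi_1\cU_n\rtimes\langle t_1,\dots,t_n\rangle .
\]

\begin{lemma}
The relations \eqref{T} hold in $\PH{2n}$.
\end{lemma}

\begin{proof}
If wicket $k$ stays isolated throughout a loop then turning it sweeps out a torus in $\cW_n$, so the loop commutes with $t_k$.

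Choose the basepoint with $j$ at a slightly greater level than $i$ and all other wickets at much lower levels. Then $p_{ij}$, $x_{ij}$ and $z_{ij}$ are motions of wickets $i$ and $j$ inside a half ball $\Omega$ far from the others. So they commute with $t_k$ for $k\neq i,j$. In $p_{ij}$ wicket $j$ travels once anticlockwise around wicket $i$, and both stay isolated. In $x_{ij}$ wicket $j$ passes under wicket $i$ and returns on its right. It stays isolated if we first make it small, so $x_{ij}\comm t_j$. Likewise $z_{ij}\comm t_i$, and hence $y_{ij}\comm t_i$.

A rigid anticlockwise turn of $\Omega$ is the full twist on four strings, which equals $p_{ij}t_it_j$. It commutes with every motion inside $\Omega$. This gives $x_{ij}\comm p_{ij}t_i$ and $y_{ij}\comm p_{ij}t_j$.
\end{proof}

The relations \eqref{T} say that $t_ix_{ij}t_i^{-1}=p_{ij}^{-1}x_{ij}p_{ij}$ and $t_jy_{ij}t_j^{-1}=p_{ij}^{-1}y_{ij}p_{ij}$, and that in all other cases conjugation by $t_k$ fixes a generator. Modify $K_n$ by Proposition~\ref{skeleton} and apply Lemma~\ref{torus} to $t_1,\dots,t_n$ in turn. This proves the following.

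\begin{proposition}\label{upper}
The group $\PH{2n}$ has a classifying space with $N_k$ cells of dimension $k$ whose $2$-skeleton is the complex of $\langle S\mid R\rangle$. \qed
\end{proposition}

\section{The cohomology ring}\label{cohomology}

Let $A_n=H^*(\PB{2n};\Z)/(c_{ij})$ and $\bar A_n=A_n/(\theta_1,\dots,\theta_n)$. The cross ratio in \eqref{cross} has a continuous logarithm on $\cW_n$, so $c_{ij}$ vanishes there. We therefore have ring maps $A_n\to H^*(\cW_n;\Z)$ and $\bar A_n\to H^*(\cU_n;\Z)$. We first find a spanning set for $\bar A_n$ and then show that it maps to a basis.

For $i\ne j$ put
\[
  w_{ij}=w_{ji}=\omega(a_i,a_j),\qquad u_{ij}=\omega(b_i,a_j)-\omega(a_i,a_j).
\]
Let $\epsilon_i=0$ or $1$ select the foot $a_i$ or $b_i$. In $A_n$ the class $\omega$ of the selected feet of wickets $i$ and $j$ is $w_{ij}+\epsilon_iu_{ij}+\epsilon_ju_{ji}$. So the $w_{ij}$ and $u_{ij}$ generate $\bar A_n$. For distinct $i,j,k$ they satisfy
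\begin{align}
  u_{ij}w_{ij}=u_{ij}u_{ji}&=0, \label{A0}\tag{A0}\\
  w_{ij}w_{jk}+w_{jk}w_{ik}+w_{ik}w_{ij}&=0, \label{A1}\tag{A1}\\
  u_{ij}w_{jk}-u_{ik}w_{jk}&=u_{ij}w_{ik}-u_{ik}w_{ij}+u_{ij}u_{ik}, \label{A2}\tag{A2}\\
  u_{ik}u_{jk}&=u_{ij}u_{jk}-u_{ji}u_{ik}. \label{A3}\tag{A3}
\end{align}
Indeed, \eqref{A0} comes from \eqref{arnold} for $a_i$, $b_i$ and a foot of wicket $j$. For one foot from each of three wickets, \eqref{arnold} is a multilinear polynomial in $\epsilon_i,\epsilon_j,\epsilon_k$, since $\epsilon^2=\epsilon$. The other three relations are its coefficients of $1$, $\epsilon_i$ and $\epsilon_i\epsilon_j$. The relations involving only the $u_{ij}$ are those of \cite{BL,JMM}.

Draw a monomial as a graph $\Gamma$ on $\{1,\dots,n\}$, with a \emph{line} between $i$ and $j$ for each factor $w_{ij}$ and an \emph{arrow} $i\to j$ for each factor $u_{ij}$. The graph determines the monomial $m_\Gamma$ up to sign. Cycles and connectedness refer to the underlying undirected graph. A \emph{cluster} is a component of the graph left when the arrows are deleted.

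\begin{definition}
A graph without cycles is \emph{normal} if, in each cluster, the labels increase along paths leading away from the least vertex, at most one arrow ends in the cluster, and any such arrow ends at the least vertex.
\end{definition}

Each component of a normal graph has one more cluster than it has arrows, so exactly one cluster receives no arrow. Take the least vertex of that cluster as the root. Then all arrows point away from the root. Each non-root vertex $j$ is attached to its parent $\pi(j)$ either by an arrow or, with $\pi(j)<j$, by a line.

There are $(m-1)!$ increasing trees on $m$ labels, and each vertex of the root cluster carries a set of connected normal graphs attached by arrows. So the exponential generating function $g$ of connected normal graphs satisfies $g=-\log(1-\xi e^{g})$, that is, $e^g=C$. Comparing with \eqref{lagrange}, we see that \emph{the number of normal graphs with $k$ edges equals the number of $k$-cells of $K_n$}.

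Let $\Gamma$ be any graph without cycles. For an arrow $e$ let $V(e)$ be the vertex set of the component of $\Gamma\setminus e$ containing the head of $e$. Let $\lambda(\Gamma)$ be the number of lines and put $\mu(\Gamma)=\sum_e|V(e)|$, summed over the arrows. The \emph{complexity} of $\Gamma$ is the pair $(\lambda,\mu)$, ordered lexicographically.

\begin{lemma}\label{span}
If $\Gamma$ has a cycle then $m_\Gamma=0$ in $\bar A_n$. Otherwise $m_\Gamma$ is an integer combination of normal monomials of no greater complexity.
\end{lemma}

\begin{proof}
Cycles of length two give zero by \eqref{A0}. A longer cycle has consecutive vertices $i,j,k$ such that either both edges are lines or the first is the arrow $i\to j$. The product of these edges is $w_{ij}w_{jk}$, $u_{ij}w_{jk}$, $u_{ij}u_{jk}$ or $u_{ij}u_{kj}$. In each case one of \eqref{A1}--\eqref{A3} writes it as a sum of terms having an edge between $i$ and $k$. This shortens the cycle, and the first claim follows by induction.

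Now suppose that $\Gamma$ has no cycle. Applying one of \eqref{A1}--\eqref{A3} to two adjacent edges creates no cycle, and does not change $V(e)$ for any other arrow $e$. Delete the two edges, and let $n_i,n_j,n_k$ be the sizes of the components containing $i,j,k$.

In \eqref{A2} the arrow contributes $n_j+n_k$ to $\mu$ in both terms on the left. It contributes $n_j$ and $n_k$ in the first two terms on the right, and the last term has fewer lines. So, modulo lower complexity, the head of an arrow slides freely within its cluster.

In \eqref{A3} the left side contributes $n_i+n_j+2n_k$, and the terms on the right contribute $n_j+2n_k$ and $n_i+2n_k$. So, after sliding, a monomial with two arrows into one cluster vanishes modulo lower complexity.

Finally \eqref{A1} preserves complexity. As in \cite{Arnold}, it writes the tree in each cluster as a combination of increasing trees. The second claim follows by induction on complexity.
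\end{proof}

To detect the normal monomials we adapt the planetary systems used for configurations of points, see Cohen~\cite{Cohen} and Sinha~\cite{Sinha}. Let $\Gamma$ be normal and let $d(j)$ be the distance from $j$ to its root. For a non-root $j$ put $\rho_j=j/(n+1)$ if $j$ is attached by an arrow, and $\rho_j=1+j/(n+1)$ if it is attached by a line. Fix a small $\delta>0$. Given a unit complex number $\zeta_j$ for each non-root $j$, set
\[
  b_j=a_j+\delta^{d(j)},\qquad
  a_j=\begin{cases}10j&\text{if $j$ is a root,}\\
  b_{i}+\delta^{d(i)}\rho_j\zeta_j&\text{if }\pi(j)=i.\end{cases}
\]
Let $\Omega_j$ be the half ball of radius $4\delta^{d(j)}$ about $a_j$. It contains wicket $j$. The $\rho_j$ are distinct, lie in $(0,2)$ and differ from $1$. So for small $\delta$ the half balls of the children of $i$ lie in $\Omega_i$, are disjoint, and miss wicket $i$. The half balls of the roots are also disjoint. We have therefore defined a map of a torus into $\cU_n$. Let $T_\Gamma$ be its homology class.

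\begin{lemma}\label{pairing}
For each $k$, the matrix of pairings $\langle m_{\Gamma'},T_\Gamma\rangle$, indexed by the normal graphs with $k$ edges, is invertible over $\Z$.
\end{lemma}

\begin{proof}
Fix $\Gamma$, and let $D_j$ consist of $j$ and its descendants. For a non-root $j$ let $E_j$ be the union of $\{\pi(j)\}$ and the sets $D_{j'}$ for the siblings $j'$ with $\rho_{j'}<\rho_j$. The $j$th coordinate circle $\gamma_j$ of the torus carries the wickets of $D_j$ rigidly once around $b_{\pi(j)}$. It encloses exactly the feet of the wickets in $E_j$, except that $a_{\pi(j)}$ is left out if $j$ is attached by an arrow. Regarding edges as classes in $H^1$, we deduce the following.
\begin{itemize}
\item[(i)] An edge takes the value $0$ or $1$ on $\gamma_j$, and the value is $0$ unless it joins $D_j$ to $E_j$.
\item[(ii)] An arrow takes the value $1$ on $\gamma_j$ exactly when it runs from $\pi(j)$ into $D_j$ and $j$ is attached by an arrow.
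\item[(iii)] The edge of $\Gamma$ attaching $j$ takes the value $1$ on $\gamma_j$.
\end{itemize}
The pairing $\langle m_{\Gamma'},T_\Gamma\rangle$ is the determinant of the values of the edges of $\Gamma'$ on the $\gamma_j$. An edge joins $D_j$ to $E_j$ for at most one $j$: the vertex $\pi(j)$ must be the nearest common ancestor of its ends, and $j$ the outermost child leading to one of them. So the pairing is $\pm1$ when $\Gamma'=\Gamma$.

Put $\nu(\Gamma)=\sum_j\pi(j)$. Suppose that the pairing is non-zero. We show that $(\lambda,\mu,\nu)(\Gamma')\ge(\lambda,\mu,\nu)(\Gamma)$ lexicographically, with equality only if $\Gamma'=\Gamma$. The matrix is then triangular with diagonal entries $\pm1$.

Index the edges $e_j$ of $\Gamma'$ so that $e_j$ takes the value $1$ on $\gamma_j$. Then $e_j$ joins $D_j$ to $E_j$. Each of the sets $D_j$, $E_j$ is a single vertex or has the form $D_{j'}\cup E_{j'}$. By induction on size, all the sets $D_j$, $E_j$ and $D_j\cup E_j$ span connected subgraphs of $\Gamma'$. In particular the components of $\Gamma$ and $\Gamma'$ have the same vertex sets.

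By (ii), $\lambda(\Gamma')\ge\lambda(\Gamma)$. Suppose that equality holds. Then whenever $j$ is attached by an arrow, $e_j$ is an arrow from $\pi(j)$ into $D_j$. So $V(e_j)\supseteq D_j$, and $\mu(\Gamma')\ge\mu(\Gamma)$.

Suppose that equality holds again, so that $V(e_j)=D_j$ for these $j$. In a normal graph, two vertices of one component lie in the same cluster exactly when no $V(e)$ separates them. The head of $e$ is the least vertex of $V(e)$ which lies in no smaller set $V(e')$. So $\Gamma$ and $\Gamma'$ have the same clusters and the same arrows.

Let $j$ be attached by a line and let $Q$ be its cluster. The set $(D_j\cup E_j)\cap Q$ is connected in $\Gamma'$, being an intersection of two subtrees. It contains $j$, and its least element is $\pi(j)$. A connected subset of an increasing tree contains the parent of each of its vertices other than the least. Hence the parent of $j$ in $\Gamma'$ is at least $\pi(j)$. So $\nu(\Gamma')\geq\nu(\Gamma)$, with equality only if $\Gamma'=\Gamma$.
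\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{ring}]
By Lemma~\ref{pairing} the rank of $H_k(\cU_n;\Z)$ is at least the number of $k$-cells of $K_n$, for every $k$. So all cellular boundary maps vanish, and $H_k(\cU_n;\Z)$ is free of exactly this rank. By Lemma~\ref{pairing} again, the normal monomials form a basis of $H^*(\cU_n;\Z)$.

By Proposition~\ref{untwist}, $\cU_n$ is the homotopy fibre of the map $\cW_n\to(S^1)^n$ recording the directions of the wickets. The normal monomials are defined on $\cW_n$. By the Leray--Hirsch theorem the products
\[
  m_\Gamma\prod_{i\in I}\theta_i,\qquad \Gamma\text{ normal},\quad I\subseteq\{1,\dots,n\},
\]
form a basis of $H^*(\cW_n;\Z)$. There are $N_k$ of them in degree $k$. With Proposition~\ref{upper} this proves Theorem~\ref{main}.

The same products span $A_n$, by Lemma~\ref{span} and because the ideal $(\theta_1,\dots,\theta_n)$ is nilpotent. So $A_n\to H^*(\cW_n;\Z)$ takes a spanning set to a basis and is an isomorphism. This proves Theorem~\ref{ring}.
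\end{proof}

\section{The sphere}\label{spheresec}

\begin{proof}[Proof of Theorem~\ref{sphere}]
We have $\Conf_{2n}(\CC)\cong\CC\times\CC^*\times\cM_{0,2n+1}$, the extra point being $\infty$. So $\Conf_{2n}(\CC)\to\cM_{0,2n}$ is a bundle with fibre
\[
  \Phi=\CC\times\CC^*\times(S^2\setminus\{2n\text{ points}\}).
\]
The base and fibre are aspherical. By \eqref{cross}, $\cW_n$ is the preimage of an open set $\cS_n\subset\cM_{0,2n}$. The group $\pi_1\Phi$ injects into $\PB{2n}$, and hence into $\pi_1\cW_n$. Theorem~\ref{BHthm} and the homotopy exact sequence now show that $\cS_n$ is a classifying space for $\PH{2n}/\pi_1\Phi=\SPH{2n}$.

The ring $H^*(\Phi;\Z)$ is generated by the winding numbers of the $\CC^*$ coordinate and of cross ratios involving the extra point. These are defined on $\Conf_{2n}(\CC)$. By the Leray--Hirsch theorem, the restriction map of Theorem~\ref{ring} is the map
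\[
  r\otimes 1\colon H^*(\cM_{0,2n})\otimes H^*(\Phi)\longrightarrow H^*(\cS_n)\otimes H^*(\Phi)
\]
of $H^*(\cM_{0,2n})$-modules, where $r$ is restriction to $\cS_n$. So $r$ is onto with kernel generated by the $c_{ij}$, and $H^*(\cS_n;\Z)$ is free abelian. Its Poincar\'e polynomial is that of $\PH{2n}$ divided by $(1+q)(1+(2n-1)q)$, as claimed.

To construct the complex, send one foot of one wicket to $\infty$, so that this wicket becomes a pole. This identifies $\cS_n$ with the quotient of $\cW_{n-1}^\bullet$ by the affine group of $\CC$. Normalising the feet of a second wicket gives $\cW_{n-1}^\bullet\cong\CC\times\CC^*\times\cS_n$. Hence $\widetilde\cW^\bullet_{n-1}$ is homotopy equivalent to a $\Z^{n-2}$-cover of $\cS_n$. By Propositions~\ref{untwist} and~\ref{count} this cover is equivalent to $K_{n-1}^\bullet$, which has one vertex.

So $K_{n-1}^\bullet$ is a classifying space for a normal subgroup of $\SPH{2n}$ with quotient $\Z^{n-2}$. Its cell polynomial is $(1+q)\prod_{j=n+1}^{2n-2}(1+jq)$. Every extension with quotient $\Z$ splits, so $n-2$ applications of Lemma~\ref{torus} finish the proof.
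\end{proof}

\section{Action of the Hilden group}\label{action}

The quotient $\Hil{2n}/\PH{2n}=\Z/2\wr S_n$ acts on $A_n$ by permuting the feet, and $H^*(\Hil{2n};\Q)$ is the invariant part of $A_n\otimes\Q$. We finish by computing it additively. Wilson~\cite{Wilson} studied the corresponding action for motions of an unlink.

We use rational vector spaces graded by \emph{weight} and \emph{degree}, with signs governed by the degree. Write $\Sigma$ for the shift which raises degree by one, $\Lie$ for the free graded Lie algebra and $\Sym$ for the free graded commutative algebra. Let $\Sym^{\mathrm{ev}}$ be the span of the products of an even number of generators.

\begin{theorem}
Let $\Theta$ have a basis of two elements of weight one, of degrees $1$ and $2$. Define $L$ in positive weights, recursively, by $L=\Lie(\Theta\otimes\Sym^{\mathrm{ev}}L)$. Then $H^k(\Hil{2n};\Q)$ is isomorphic to the part of $\Sym(\Sigma^{-1}L)$ of weight $n$ and degree $k$.
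\end{theorem}

For $n=1,2,3$ this gives the Poincar\'e polynomials $1+q$, $(1+q)^2$ and $1+2q+2q^2+3q^3+3q^4+q^5$.

\begin{proof}
A rational representation of a finite group is isomorphic to the associated graded of any invariant filtration. Filtering by powers of the ideal $(\theta_1,\dots,\theta_n)$ replaces $A_n$ by $\Lambda(\theta_1,\dots,\theta_n)\otimes\bar A_n$. Now filter $\bar A_n$ by complexity. By Lemma~\ref{span} the normal monomials give a basis of the associated graded.

The group $S_n$ preserves this filtration. The exchange of $a_i$ and $b_i$ acts by
\[
  u_{ij}\mapsto-u_{ij},\qquad w_{ij}\mapsto w_{ij}+u_{ij}\qquad(j\ne i)
\]
and fixes the other generators. So it too preserves the filtration, and on the associated graded it multiplies $m_\Gamma$ by $-1$ for each arrow leaving $i$. The invariants of $(\Z/2)^n$ are therefore spanned by the normal graphs in which an even number of arrows leave every vertex.

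Let the \emph{shape} of a normal graph record the vertex sets of its clusters and, for each arrow, its tail and the cluster containing its head. In the associated graded, heads slide freely and the lines satisfy \eqref{A1}. So each shape contributes the tensor product of $H^{|Q|-1}(\PB{|Q|};\Q)$ for each cluster $Q$ and a one-dimensional space of degree one for each arrow. The group $S_n$ acts by relabelling.

Take $S_n$-invariants and sum over $n$, using $n$ as the weight. The result is $\Sym X$, where $X$ is the contribution of the connected shapes. A vertex, with its class $\theta_i$ and everything attached to it by outgoing arrows, contributes $Y=\Sigma^{-1}\Theta\otimes\Sym^{\mathrm{ev}}(\Sigma X)$. Summing over the size of the root cluster gives
\[
  X\cong\bigoplus_{m\ge1}\bigl(H^{m-1}(\PB{m};\Q)\otimes Y^{\otimes m}\bigr)^{S_m}
  \cong\Sigma^{-1}\Lie(\Sigma Y).
\]
The second isomorphism holds because $H^{m-1}(\PB{m};\Q)$ is the multilinear part of the free Lie algebra on $m$ letters, twisted by the sign representation \cite{Cohen,Sinha}. So $\Sigma X$ satisfies the recursion defining $L$.
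\end{proof}

\end{document}
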